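\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{TEO}{Theorem}[section]
\newtheorem{PROP}[TEO]{Proposition}
\newtheorem{LEM}[TEO]{Lemma}
\newtheorem{REM}[TEO]{Remark}
\numberwithin{equation}{section}
\newcommand\OO{{\mathcal O}}
\newcommand\RR{{\mathcal R}}
\newcommand\DD{{\mathcal D}}
\newcommand\FF{{\mathcal F}}
\newcommand\WW{{\mathcal W}}
\newcommand\Sy{{\mathsf S}}
\newcommand\proj{{\mathbb P}}
\newcommand\Co{{\mathbb C}}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Pic}{Pic}

\begin{document}

\title[The non-surjectivity locus of the second gaussian map]{The non-surjectivity locus of the second gaussian map for Prym-canonical line bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Colombo and Frediani proved that, for $g\geq 20$, the pairs $[C,A]$ whose second Prym-canonical gaussian map is not surjective lie in a proper subvariety of $\RR_g$. We show that this locus has dimension between $2g+3$ and $2g+40g^{3/4}$, so that its codimension is asymptotic to $g$. The same asymptotic holds for the gaussian maps of every order $k\geq2$ and for torsion bundles $A$ of every order.
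\end{abstract}

\maketitle
\setlength{\parskip}{.1in}

\section{Introduction}

Let $\RR_g$ be the moduli space of pairs $[C,A]$ formed by a smooth complex projective curve of genus $g$ and a line bundle of order two on it. The local geometry of the Prym map $\RR_g\to{\mathcal A}_{g-1}$ is governed by the Prym-canonical bundle $K_C\otimes A$. Where the Prym map is an immersion, its conormal space is the space $I_2(K_C\otimes A)$ of quadrics through the Prym-canonical curve. Building on \cite{cpt}, Colombo and Frediani \cite{cf} showed that its second fundamental form lifts the second gaussian map
$$\mu_A:I_2(K_C\otimes A)\longrightarrow H^0(K_C^{\otimes4}).$$
Their main theorem, obtained by degeneration to binary curves, says that $\mu_A$ is surjective for a general $[C,A]$ of genus $g\geq20$. Thus the closure $\DD_g\subset\RR_g$ of the locus where $\mu_A$ is not surjective has dimension at most $3g-4$. For $g=20$ it is a divisor, whose class is studied in \cite{cf}.

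Generic surjectivity is also known for the first Prym-canonical gaussian map when $g\geq12$ \cite{bf}, for the second canonical one when $g\geq18$ \cite{ccm}, and for the higher canonical ones in large genus \cite{ro}. Sufficiently positive curves on unnodal Enriques surfaces have surjective higher gaussian maps, both Prym-canonical \cite{fs} and canonical \cite{ffl}. These results do not bound the size of the exceptional set, and we know of no earlier bound on $\dim\DD_g$ better than $3g-4$. The one case where more is understood is the first canonical gaussian map, whose failure to be surjective is tied to the extendability of the canonical curve (see \cite{abs}). There Ciliberto and Lopez \cite{cl} bounded the number of moduli of extendable curves and proved surjectivity for general curves of gonality at least five and genus at least $15$.

In this paper we determine $\dim\DD_g$ asymptotically.

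\begin{TEO}\label{main}
For $g\geq20$ one has
$$2g+3\ \leq\ \dim\DD_g\ \leq\ 2g+40\,g^{3/4}.$$
In particular $\mu_A$ is surjective at the general point of every irreducible subvariety of $\RR_g$ of codimension less than $g-3-40g^{3/4}$, whereas it is nowhere surjective on some subvariety of codimension $g-6$.
\end{TEO}

This is the case $k=\ell=2$ of the next statement. For $\ell\geq1$ let $\RR_{g,\ell}$ be the moduli space of pairs $[C,A]$ with $A$ of order $\ell$, so that $\RR_{g,1}={\mathcal M}_g$. Let $\DD^k_{g,\ell}\subset\RR_{g,\ell}$ be the closure of the locus where the $k$-th gaussian map of $K_C\otimes A$ is not surjective.

\begin{TEO}\label{general}
Let $g\geq7$, $\ell\geq1$ and $k\geq1$. Then
$$\dim\DD^k_{g,\ell}\ \leq\ 2g+5(k+2)^{3/2}g^{3/4}.$$
If $k\geq2$, then $\dim\DD^k_{g,\ell}\geq2g+3$.
\end{TEO}

The leading term $2g$ is therefore optimal. We do not obtain the exact dimension (see Remark \ref{open}). The upper bound in Theorem \ref{main} has content only for $g>40^4$, so it does not replace the theorem of \cite{cf} in low genus.

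The proof works on smooth curves and needs no computer calculation. Its starting point is classical, and is used for instance in \cite{cgt}: a property which holds along a subvariety of moduli can be differentiated in the tangent directions. We differentiate quadrics along sums of Schiffer variations, which are also a basic tool in \cite{cpt} and \cite{cf}. This transports the failure of surjectivity from $K_C\otimes A$ to a \emph{general} line bundle on the same curve, where it can only be caused by a correspondence of small degree.

Section 2 sets up the gaussian maps. Section 3 treats general line bundles on a fixed curve. In Section 4 we compute the effect of Schiffer variations. The upper bound is proved in Section 5, and the lower bound, which comes from tetragonal curves, in Section 6.

\section{Gaussian maps}

\subsection{Notation}
Let $C$ be a smooth curve of genus $g\geq2$, let $\Delta\subset C\times C$ be the diagonal and let $M$ be a line bundle on $C$. The $k$-th gaussian map is the restriction map
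$$\gamma^k_M:H^0(M\boxtimes M(-k\Delta))\longrightarrow H^0(M^{\otimes2}\otimes K_C^{\otimes k}).$$
It vanishes on skew tensors if $k$ is even and on symmetric tensors if $k$ is odd. Up to a constant, $\mu_A$ is the restriction of $\gamma^2_{K_C\otimes A}$ to the symmetric tensors.

We fix $k\geq1$ and set
$$m=k+2,\qquad N=\binom{m+1}{2}g,\qquad \delta=\begin{cases}0&k\text{ even},\\ 1&k\text{ odd}.\end{cases}$$
For a vector space $E$, we denote by $\Sy(E)\subset E\otimes E$ the space of symmetric tensors if $k$ is even, and of skew tensors if $k$ is odd. We write $s\cdot t=s\otimes t+(-1)^kt\otimes s$.

Let $J(M)$ be the $(-1)^k$-eigenspace of the exchange of factors on $H^0(M\boxtimes M|_{(k+1)\Delta})$, and let
$$\Gamma:\Sy(H^0(M))\longrightarrow J(M)$$
be the restriction map. Since $H^0(M^{\otimes2}\otimes K_C^{\otimes k})$ is a subspace of $J(M)$, \emph{if $\Gamma$ is surjective then so is $\gamma^k_M$.}

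For $\deg M\geq g$ the bundles $M^{\otimes2}\otimes K_C^{\otimes i}$, $i\geq0$, are nonspecial. Hence $J(M)$ has a filtration whose quotients are the $(m-\delta)/2$ spaces $H^0(M^{\otimes2}\otimes K_C^{\otimes i})$ with $0\leq i\leq k$ and $i\equiv k \pmod 2$. By Riemann--Roch,
\begin{equation}\label{dimJ}
\begin{aligned}
\dim J(M(x))&=\dim J(M)+m-\delta&&\text{if }\deg M\geq g,\\
\dim J(M)&\leq N&&\text{if }g\leq\deg M\leq2g-2.
\end{aligned}
\end{equation}

For an effective divisor $F$ there is a natural inclusion $J(M)\subset J(M(F))$. So $\Gamma$ is defined on $\Sy(E)$ for any finite dimensional space $E$ of rational sections of $M$, with values in $\bigcup_FJ(M(F))$. We put
$$W(E)=\ker\bigl(\Gamma|_{\Sy(E)}\bigr),\qquad R(E)=\Gamma(\Sy(E)).$$
If the sections in $E$ are regular along $F$, then $E(-F)$ is the subspace of those vanishing on $F$.

Let $y$ be a point where the sections in $E$ are regular. Choose a coordinate $w$ centred at $y$ and a local frame of $M$. Expanding $Q\in\Sy(E)$ in the first variable, we write
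$$Q=Q_0(y)+Q_1(y)w+Q_2(y)w^2+\cdots,\qquad Q_i(y)\in E.$$
The kernel of $Q\mapsto Q_0(y)$ is $\Sy(E(-y))$. For a subspace $\WW\subset\Sy(E)$ we set $\WW(y)=\{Q_0(y):Q\in\WW\}$.

\subsection{Evaluation at a general point}

\begin{LEM}\label{count}
Let $\dim E=e\geq1$, let $\WW\subset\Sy(E)$ be a subspace of codimension at most $c$, and let $y\in C$ be general.
\begin{itemize}
\item[(a)] We have $W(E)(y)\subset E(-my)$ and
$$\dim R(E)-\dim R(E(-y))=\codim_EW(E)(y)-\delta.$$
If $e\geq m$, this number is at least $m-\delta$.
\item[(b)] We have $\codim_E\WW(y)\leq1+2c/e$.
\end{itemize}
\end{LEM}

\proof
(a) The order along $\Delta$ of a nonzero element of $\Sy(E)$ is congruent to $k$ modulo $2$. So the elements of $W(E)$ vanish on $\Delta$ to order at least $m$, which gives the inclusion. The formula holds because $\Sy(E(-y))$ has codimension $e-\delta$ in $\Sy(E)$, and $W(E(-y))$ has codimension $\dim W(E)(y)$ in $W(E)$.

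(b) Let $u=\dim\WW(y)$. We claim that $\dim\WW\leq\binom{u+1}{2}$. If $u=0$, then $\WW=0$. If $u>0$, then $\WW'=\WW\cap\Sy(E(-y))$ has codimension $u$ in $\WW$. For a general pair $(y,z)$ the space $\WW'(z)\subset\WW(z)\cap E(-y)$ has dimension at most $u-1$, so the claim follows by induction. Therefore
$$c\geq\binom e2-\binom{u+1}2=\frac{(e-u-1)(e+u)}2,$$
and $e-u-1\leq2c/e$.
\qed

\section{General line bundles}

Gaussian maps of general line bundles on a general curve were studied by Paoletti \cite{pa}. We need a criterion which applies to a given curve, and to line bundles with only $O(\sqrt g)$ sections.

\subsection{A persistence lemma}
The following lemma is an analogue for Picard bundles of Gotzmann's persistence theorem \cite{go}.

\begin{LEM}\label{persist}
Let $d>g$, and let $\Omega\subset\Pic^d(C)$ and $\Omega'\subset\Pic^{d-1}(C)$ be dense open sets of nonspecial bundles. Suppose given subspaces $G(M)\subset H^0(M)$, varying algebraically, of dimension $u\geq2$ for $M\in\Omega$ and of dimension $u-1$ for $M\in\Omega'$. Assume that $G(M(-y))\subset G(M)$ for general $(M,y)\in\Omega\times C$. Then there is an effective divisor $B$ of degree $d-g+1-u$ such that, for general $M\in\Omega$, the space $G(M)$ equals $H^0(M(-B))$ and has base divisor $B$.
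\end{LEM}

\proof
Let $X\subset C^{(d)}$ and $X'\subset C^{(d-1)}$ be the closures of the unions of the linear systems $\proj G(M)$ over $\Omega$ and over $\Omega'$. They are irreducible, $\dim X=g+u-1$, and $X'+C\subset X$. After shrinking $\Omega$, the base divisor $B(M)$ of $G(M)$ has constant degree $d-e$ and depends continuously on $M$.

Consider the triples $(M,y,F)$ with $M\in\Omega$, $y\notin B(M)$ and $y\in F\in\proj G(M)$. They form a projective bundle over an open subset of $\Omega\times C$. This variety is irreducible, and it dominates $X$ with finite fibres. For general $(M,y)$ we have $G(M)(-y)=G(M(-y))$ by dimension, so $F-y\in X'$ for every triple. By Bertini's theorem there is thus a dense open set $X^\circ\subset X$ whose points have the form
$$F=B(M)+y_1+\dots+y_e,$$
where the $y_i$ are distinct, lie outside $B(M)$, and satisfy $F-y_i\in X'$.

Fix such an $F$ and put $B=B(M)$. If $y_1'$ is close to $y_1$, then $F-y_1+y_1'$ lies in $X$, hence in $X^\circ$. By continuity $y_1',y_2,\dots,y_e$ lie outside the base divisor of the new linear system, so this base divisor is again $B$. We can now move $y_2,\dots,y_e$ in turn. Thus for all $F'$ in a nonempty analytic open subset of $C^{(e)}$, the divisor $B+F'$ lies in $X^\circ$ and its linear system has base divisor $B$.

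It follows that a general effective divisor of degree $e$ has at least $u\geq2$ sections. Therefore $e-g+1\geq u$, that is, $e\geq\dim X$. As $B+C^{(e)}\subset X$, we conclude that $X=B+C^{(e)}$ and $e=g+u-1$.
\qed

\subsection{Correspondences}
By a \emph{correspondence of degree $f\geq1$} we mean an effective divisor on $C\times C$ which is invariant under the exchange of factors, contains neither $\Delta$ nor a fibre, and has degree $f$ over each factor.

\begin{PROP}\label{generic}
Let $p$ be an integer with $0<p\leq g-1$ and $p(p-2)>8N$. If $C$ has no correspondence of degree less than $p/2$, then $\Gamma:\Sy(H^0(M))\to J(M)$ is surjective for a general $M$ of degree $g-1+p$.
\end{PROP}

\proof
Fix a very general $x\in C$, and write $W(M)=W(H^0(M))$ and $G(M)=W(M)(x)$. For $i\geq1$ let $u(i)$ be the dimension of $G(M)$ for a general $M$ of degree $g-1+i$, and let $\phi(i)=i-u(i)$ be its codimension. For $y\neq x$ we have $G(M(-y))\subset G(M)(-y)$. Together with Lemma \ref{count}(a), this gives
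\begin{equation}\label{mono}
u(i)\geq1\quad\Longrightarrow\quad m\leq\phi(i+1)\leq\phi(i).
\end{equation}
For $p/2\leq i\leq p$, Lemma \ref{count}(b) and \eqref{dimJ} give $\phi(i)\leq1+4N/p<p/2$, so $u(i)\geq1$. There are more than $p/2$ such integers $i$. By \eqref{mono}, two consecutive ones satisfy $\phi(i-1)=\phi(i)$. By Lemma \ref{persist} there is then a divisor $B$ of degree $\phi(i)$ which is the base divisor of $G(M)$ for a general $M$ of degree $g-1+i$.

Let $Y\subset C\times C$ be the fixed divisor of $W(M)\subset H^0(M\boxtimes M)$. It is symmetric, and it cuts $B$ on $\{x\}\times C$ because $(M,x)$ is general. Suppose that $Y$ contains a fibre $C\times\{c\}$. Then $W(M)=W(M(-c))$ and $c\in B$. Since $B$ does not depend on $M$, the bundle $M(-c)$ is general. Hence $\dim W(M)-\dim W(M(-c))=u(i)>0$, a contradiction. So $Y$ contains no fibre. Its degree over each factor is less than $p/2$, so the hypothesis on $C$ forces $Y=\phi(i)\Delta$.

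Put $k'=\phi(i)-2$. Then $k'\geq k$ and $k'\equiv k\pmod2$. Denote by a prime the objects defined with $k'$ in place of $k$. We have just shown that $W'(M)=W(M)$, so $\phi'(i)=k'+2$ and $u'(i)\geq1$. By \eqref{mono} for $k'$, we get $\phi'(j)=k'+2$ for all $j\geq i$. Lemma \ref{count}(a) and \eqref{dimJ} now show that the corank of $\Gamma'$ for a general bundle of degree $g-1+j$ is independent of $j\geq i$. By Serre vanishing on $C\times C$ and semicontinuity, this corank is zero for large $j$. So it is zero for $j=p$. The restriction $J'(M)\to J(M)$ is surjective when $\deg M\geq g$, and the proposition follows.
\qed

We next check that curves in large families satisfy this hypothesis. From now on $L=K_C\otimes A$ and $V=H^0(L)$. For an irreducible subvariety $Z\subset\RR_{g,\ell}$, we denote by $T\subset H^1(T_C)$ its tangent space at a general point $[C,A]$, computed on an \'etale chart of the moduli stack. The first step in the proof below is a special case of the bound of \cite{cgt} on families of Jacobians with extra endomorphisms.

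\begin{LEM}\label{large}
Let $[C,A]$ be a very general point of $Z$, and assume $\dim Z\geq2g+m$.
\begin{itemize}
\item[(a)] If $C$ has a correspondence of degree $f$, then $\dim Z\leq2g+4f-5$.
\item[(b)] The evaluation map $V\to H^0(L|_{mx})$ is surjective for every $x\in C$.
\end{itemize}
\end{LEM}

\proof
(a) Let $Y$ be the correspondence and $\beta$ its action on $H^1(C,\Co)$. Since $Y$ is symmetric, $\beta$ is self-adjoint for the cup product. Its restriction to $H^0(K_C)$ is hermitian, and has norm at most $f$ by the Cauchy--Schwarz inequality. As the point is very general, $\beta$ remains a morphism of Hodge structures along $Z$. Therefore $T$ annihilates the quadratic differentials $\beta(s)t-s\beta(t)$, for $s,t\in H^0(K_C)$.

If $\beta$ is not a scalar, let $E_1\subset H^0(K_C)$ be an eigenspace and let $E_2$ be the sum of the others. Then $T$ annihilates the span of $E_1E_2$, whose dimension is at least $\dim E_1+\dim E_2-1=g-1$. This gives $\dim Z\leq2g-2$, which is excluded.

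So $\beta$ is an integer $\nu$ with $|\nu|\leq f$. For general $x,x'$ the divisor $Y(x)-Y(x')-\nu(x-x')$ is principal and nonzero. Hence $C$ has gonality at most $2f$, and such curves depend on at most $2g+4f-5$ moduli.

(b) If this fails at $x$, then by duality $A^{-1}(mx)\cong\OO_C(F)$ for some effective $F\neq mx$. So $\ell(F-mx)$ is the divisor of a nonconstant function $h$. The form $dh/h$ has at most $m+1$ poles, all simple, hence at most $2g+m-1$ zeros. Thus $h$ has at most $2g+m-1$ branch values other than $0$ and $\infty$. By Riemann's existence theorem $\dim Z\leq2g+m-1$, a contradiction.
\qed

\section{Schiffer variations}

\subsection{Differentials of the second kind}
The torsion bundle $A$ carries a flat connection $\nabla$ with finite monodromy. Near a point we always use a flat frame of $A$, and write sections of $L$ as $f(w)\,dw$.

For an effective divisor $P$, let $V_P\subset H^0(L(2P))$ be the space of sections which are locally of the form $\nabla h$, with $h$ a holomorphic section of $A(P)$. These are the sections with zero residues and with a pole of order at most $i+1$ at each point of multiplicity $i$ in $P$. All such principal parts occur: $H^1(L)=0$ if $A$ is nontrivial, and otherwise the only obstruction is the sum of the residues. Hence
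$$\dim V_P=\dim V+\deg P.$$
As $P$ varies in a symmetric product of $C$, the injections $\nabla:H^0(A(P)/A)\to H^0(L(2P)/L)$ form a map of vector bundles. So the $V_P$ form a subbundle of the bundle with fibres $H^0(L(2P))$.

Let $D$ be a general effective divisor of degree at most $g-1$. It imposes independent conditions on $V$. Given local coordinates, we can therefore choose
\begin{itemize}
\item for $y\in D$, a section $\sigma_y\in V(-D+y)$ with value $dw$ at $y$;
\item for $z\notin D$, a section $\omega_z\in V_z(-D)$ with principal part $w^{-2}dw$ at $z$.
\end{itemize}

\subsection{The variation of a quadric}
The Schiffer variation $\xi_y\in H^1(T_C)$ is the class of the vector field $w^{-1}\partial/\partial w$ on a punctured disc around $y$. Up to a constant, it acts on $H^0(K_C^{\otimes2})$ as evaluation at $y$.

\begin{PROP}\label{variation}
Let $[C,A]$ be a general point of an irreducible subvariety $Z\subset\RR_{g,\ell}$. Let $(D,P)$ be a general pair of effective divisors, possibly zero, with $\deg D\leq g-1$, and set $E=V_P(-D)$. Let $F$ be a finite set disjoint from $D+P$, and suppose that
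$$v=\sum_{z\in F}c_z\xi_z+\sum_{y\in D}c_y\xi_y\ \in T.$$
Then for every $Q\in W(E)$
\begin{equation}\label{var}
\sum_{z\in F}c_z\,\Gamma(\omega_z\cdot Q_0(z))-\sum_{y\in D}c_y\,\Gamma(\sigma_y\cdot Q_2(y))\ \in R(E).
\end{equation}
\end{PROP}

\proof
Reglue a small disc around each $x\in F\cup D$ by $w\mapsto w+\varepsilon c_x/w$, where $\varepsilon^2=0$. Keep the flat structure of $A$, leave $P$ fixed, and keep the points of $D$ at the centres of their discs. Since $v\in T$, this first order deformation of $(C,A,D,P)$ is tangent to the variety of all quadruples lying over $Z$. Near a general point of that variety the spaces $E$ and $W(E)$ form vector bundles. So all their elements extend to the deformation.

Away from $F\cup D$ the deformation is trivial, and an extension of $s\in E$ has the form $s+\varepsilon\dot s$. Suppose that $s=f\,dw$ near $x\in F\cup D$, with $f=\sum f_iw^i$. On the disc around $x$ the extension reads
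$$s+\varepsilon\bigl(\dot s+c_x\,d(f/w)\bigr),\qquad d(f/w)=(-f_0w^{-2}+f_2+2f_3w+\cdots)\,dw.$$
This must be holomorphic, and must vanish at $w=0$ if $x\in D$. So at $z\in F$ the section $\dot s$ has principal part $c_zf_0(z)w^{-2}dw$. At $y\in D$, where $f_0=0$, it is holomorphic with value $-c_yf_2(y)\,dw$. Along $P$ it has at most double poles, without residues. Hence
$$\dot s\equiv\sum_{z\in F}c_zf_0(z)\,\omega_z-\sum_{y\in D}c_yf_2(y)\,\sigma_y\pmod E.$$
By the Leibniz rule, an extension $Q+\varepsilon\dot Q$ of $Q$ satisfies
$$\dot Q\equiv\sum_{z\in F}c_z\,\omega_z\cdot Q_0(z)-\sum_{y\in D}c_y\,\sigma_y\cdot Q_2(y)\pmod{\Sy(E)}.$$
We choose the extension in the bundle of the spaces $W(E)$. Then $\dot Q$ vanishes to order $k+1$ along $\Delta$, so $\Gamma(\dot Q)=0$. This gives \eqref{var}.
\qed

\subsection{The cokernel and double poles}
In the next lemma $\omega_z$ is any section in $V_z$ with principal part $w^{-2}dw$. The primitive $h_1$ in the proof plays the role of the $\overline\partial$-primitive in the Hodge--gaussian maps of \cite{cpt}.

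\begin{LEM}\label{eta}
Assume that $V\to H^0(L|_{mx})$ is surjective for all $x\in C$. Let $\lambda\neq0$ be a linear form on $J(L)$ which vanishes on $R(V)$. For $t\in V(-mz)$ one has $\Gamma(\omega_z\cdot t)\in J(L)$, and for general $z$ the linear form
$$\eta_z:V(-mz)\to\Co,\qquad\eta_z(t)=\lambda\bigl(\Gamma(\omega_z\cdot t)\bigr),$$
is nonzero.
\end{LEM}

\proof
Let ${\mathcal P}^i$ be the bundle of $i$-jets of $L$. Then $H^0(L\boxtimes L|_{(k+1)\Delta})=H^0(L\otimes{\mathcal P}^k)$, and $s\otimes t$ restricts to $s\otimes j^k(t)$. If $t\in V(-mz)$, the jet $j^k(t)$ has a double zero at $z$. So $\omega_z\otimes j^k(t)$ is regular, which proves the first assertion.

By hypothesis, for $i\leq k+1$ the bundle $\FF_i=A^{-1}\otimes({\mathcal P}^i)^*$ is a subbundle of $A^{-1}\otimes V^*$. Locally it has the frame $e,e',\dots,e^{(i)}$, where $e(w)\in V^*$ is evaluation at the point with coordinate $w$. The flat connection $\nabla$ of $A^{-1}\otimes V^*$ sends $\FF_k$ to $K_C\otimes\FF_{k+1}$. In these frames the induced map $\FF_k\to K_C\otimes(\FF_{k+1}/\FF_0)$ is
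$$(a_0,\dots,a_k)\longmapsto(a_0+a_1',\ \dots,\ a_{k-1}+a_k',\ a_k),$$
which is an isomorphism of sheaves of vector spaces. Consequently
\begin{equation}\label{inj}
\nabla:H^1(\FF_k)\longrightarrow H^1(K_C\otimes\FF_{k+1})\quad\text{is injective.}
\end{equation}

Extend $\lambda$ to $H^0(L\otimes{\mathcal P}^k)$ by zero on the other eigenspace. By Serre duality it becomes a nonzero class in $H^1(\FF_k)$. This class maps to zero in $H^1(A^{-1}\otimes V^*)=(V\otimes V)^*$. Cover $C$ by an affine neighbourhood $U_0$ of a point $x_0$ and by $U_1=C\setminus\{x_0\}$. Then $\lambda$ is represented by a cocycle $h_1-h_0$ with $h_i\in H^0(U_i,A^{-1}\otimes V^*)$.

If $\nabla h_1$ were a section of the subbundle $K_C\otimes\FF_{k+1}$, the same would hold for $\nabla h_0$. Then $\nabla\lambda=0$, against \eqref{inj}. The fibre of $\FF_{k+1}$ at $z$ is the annihilator of $V(-mz)$. So for general $z$ there is $t\in V(-mz)$ such that $\nabla(h_1(t))$ does not vanish at $z$. Up to a nonzero constant, $\eta_z(t)$ equals
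$$\operatorname{Res}_{x_0}\bigl((h_1-h_0)(t)\,\omega_z\bigr)=\operatorname{Res}_{x_0}\bigl(h_1(t)\,\omega_z\bigr)=-\operatorname{Res}_{z}\bigl(h_1(t)\,\omega_z\bigr)=-\frac{d\,h_1(t)}{dw}(z),$$
which is not zero.
\qed

\section{Surjectivity}

\subsection{Strategy of the proof}
We now prove the upper bound in Theorem \ref{general}. Put $\tau=m^{3/2}g^{3/4}$. Suppose by contradiction that $\DD^k_{g,\ell}$ has an irreducible component $Z$ with $\dim Z>2g+5\tau$. Its codimension $n$ satisfies $n<g-3-5\tau$. We fix a very general point $[C,A]\in Z$.

The argument has three steps. First we subtract from $L$ a general divisor of degree $a>n$, and find a cokernel of dimension at least $a-n$. Then we allow $p$ double poles, and show that each of them costs at most $b$ dimensions, where $pb<a-n$. Finally we let the poles come together, and reach a general line bundle which violates Proposition \ref{generic}. The parameters are
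$$r=\lceil5\tau/2\rceil,\qquad a=g-1-r,\qquad p=\lfloor\tfrac52m\sqrt g\rfloor,\qquad b=2+\frac{2m^2g}{r}.$$
They satisfy
\begin{gather}
a-n>pb,\qquad m<p<r,\qquad2p\leq a,\qquad p(p-2)>8N,\label{num1}\\
N+ma\leq m^2g,\qquad N+\frac{2Na}r<\binom r2.\label{num2}
\end{gather}
Indeed $n\geq0$ gives $5\tau<g$, so $g^{1/4}>5m^{3/2}$ and $2p\leq5m\sqrt g<\tau/9$. Hence $pb\leq5m\sqrt g+2\tau<5\tau/2<a-n$. Since $m\geq3$, we have $N\leq\frac23m^2g$. Also $p-2\geq2.4\,m\sqrt g$. These give \eqref{num1} and the first part of \eqref{num2}. For the second part, $r^3>8m^2g^2$ yields $N+2Na/r\leq2m^2g^2/r<r^2/4$.

By Lemma \ref{large}(a), the curve $C$ has no correspondence of degree less than $p/2$, so Proposition \ref{generic} applies to it. Since $\gamma^k_L$ is not surjective, there is a linear form $\lambda\neq0$ on $J(L)$ vanishing on $R(V)$. By Lemma \ref{large}(b), Lemma \ref{eta} applies to $\lambda$.

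Let $D$ be a general effective divisor of degree $a$, so that $\dim V(-D)\geq r$. The annihilator of $T$ in $H^0(K_C^{\otimes2})$ has dimension $n\leq a$, so none of its nonzero elements vanishes on $D$. Thus the $\xi_y$ with $y\in D$ span $H^1(T_C)/T$. This has two consequences:
\begin{itemize}
\item[(i)] the space ${\mathcal C}=\{(c_y)\in\Co^D:\sum c_y\xi_y\in T\}$ has dimension $a-n$;
\item[(ii)] for every $z\notin D$ there is a vector of the form $\xi_z+\sum_{y\in D}c_y\xi_y$ in $T$.
\end{itemize}

\subsection{Subtracting points}
For $y\in D$ set
$$E_y=V(-D-(m-1)y)\subset V(-my),\qquad G_y=E_y\cap\ker\eta_y.$$
The space $G_y$ has codimension at most $m$ in $V(-D)$. By Lemma \ref{eta}, $\ker\eta_y$ is a hyperplane of $V(-my)$, and its dimension is at least $g-2-m\geq a-1$. The general divisor $D-y$ imposes independent conditions on both spaces. So there is $t_y\in E_y$ with $\eta_y(t_y)=1$.

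Regarded as sections of $L(-D)$, the elements $t\in E_y$ vanish to order $k+1$ at $y$, while $\sigma_y$ has just a simple pole at $y$. Hence $\Gamma(\sigma_y\cdot t)\in J(L(-D))$. We define
$$\Theta=R(V(-D))+\sum_{y\in D}\Gamma(\sigma_y\cdot G_y)\ \subset\ J(L(-D)).$$

\begin{PROP}\label{theta}
The subspace $\Theta$ has codimension at least $a-n$ in $J(L(-D))$.
\end{PROP}

\proof
Use Proposition \ref{variation} with $E=V$, taking for $F$ the support of $D$, and apply $\lambda$ to \eqref{var}. We obtain
\begin{equation}\label{orth}
\sum_{y\in D}c_y\,\eta_y(Q_0(y))=0\qquad\text{for all }Q\in W(V)\text{ and }(c_y)\in{\mathcal C}.
\end{equation}
Consider the linear map
$$\Co^D\longrightarrow J(L(-D))/\Theta,\qquad(\alpha_y)\longmapsto\sum_y\alpha_y\,\Gamma(\sigma_y\cdot t_y).$$
If $(\alpha_y)$ is in its kernel, there are $s_y\in G_y$ and $Q'\in\Sy(V(-D))$ such that
$$Q=Q'+\sum_y\sigma_y\cdot(\alpha_yt_y+s_y)$$
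belongs to $W(V)$. Then $Q_0(y)=\alpha_yt_y+s_y$, so $\eta_y(Q_0(y))=\alpha_y$. By \eqref{orth} the kernel is orthogonal to ${\mathcal C}$. By (i) the map has rank at least $a-n$.
\qed

\subsection{Adding poles}
Let $P$ be disjoint from $D$, let $y\in D$ and let $Q\in W(V_P(-D+y))$. Then $t=Q_0(y)$ lies in $V_P(-D)$, and $Q-\sigma_y\cdot t\in\Sy(V_P(-D))$. Therefore
\begin{equation}\label{absorb}
\Gamma(\sigma_y\cdot t)\in R(V_P(-D))\qquad\text{for all }t\in W(V_P(-D+y))(y).
\end{equation}

\begin{LEM}\label{pole}
For general $z\in C$ and every $y\in D$, there is $t\in V_z(-D)$ with a pole at $z$ such that $\Gamma(\sigma_y\cdot t)\in R(V_z(-D))$.
\end{LEM}

\proof
Each $y\in D$ is general with respect to $V(-D+y)$. By Lemma \ref{count}(b) and \eqref{dimJ}, the space $W(V(-D+y))(y)$ has codimension at most $2N/r$ in $V(-D)$. Consider the $Q\in W(V(-D))$ such that $Q_2(y)$ lies in this space for every $y\in D$. They form a subspace of codimension at most $N+2Na/r$ in $\Sy(V(-D))$. By \eqref{num2} there is a nonzero such $Q$.

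For general $z$ we have $Q_0(z)\neq0$. By (ii), Proposition \ref{variation} and \eqref{absorb}, we get $\Gamma(\omega_z\cdot Q_0(z))\in R(V(-D))$. So $W(V_z(-D))$ contains an element with a pole along $C\times\{z\}$. The same is then true of the larger space $W(V_z(-D+y))$, which depends only on $D-y$ and $z$. As $y$ is general with respect to these data, $W(V_z(-D+y))(y)$ contains a section with a pole at $z$. We conclude by \eqref{absorb}.
\qed

\begin{PROP}\label{cost}
For every effective divisor $P$ of degree $p$ disjoint from $D$,
$$\dim\bigl(\Theta+R(V_P(-D))\bigr)\leq\dim\Theta+pb.$$
\end{PROP}

\proof
The left hand side is the rank of $\Theta\oplus\Sy(V_P(-D))\to J(L(2P-D))$, a map of vector bundles on $(C\setminus D)^{(p)}$. By semicontinuity we may assume that $P=z_1+\dots+z_p$ is general. For $0\leq i\leq p$ put
$$E^i=V_{z_1+\dots+z_i}(-D),\qquad\Theta_i=\Theta+R(E^i).$$
Since $\Theta_0=\Theta$, it suffices to prove that $\dim\Theta_{i+1}\leq\dim\Theta_i+b$ for $i<p$.

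For $y\in D$ let $H_y=\{t\in E^i:\Gamma(\sigma_y\cdot t)\in\Theta_i\}$. This space contains $G_y$. By Lemma \ref{pole}, applied to $z_1,\dots,z_i$, it surjects onto $E^i/V(-D)$. So it has codimension at most $m$ in $E^i$. Define
$$\WW=\{Q\in W(E^i):Q_2(y)\in H_y\text{ for all }y\in D\}.$$
As $2p\leq a$, we have $\dim R(E^i)\leq N$ by \eqref{dimJ}. Hence $\WW$ has codimension at most $N+ma\leq m^2g$ in $\Sy(E^i)$.

The point $z=z_{i+1}$ is general, and $\dim E^i\geq r$. By Lemma \ref{count}(b), the space $\WW(z)$ has codimension at most $b-1$ in $E^i$. On the other hand, (ii) and Proposition \ref{variation} give
$$\Gamma(\omega_z\cdot\WW(z))\subset\Theta_i.$$
Since $E^{i+1}=E^i\oplus\Co\,\omega_z$, the space $\Sy(E^{i+1})$ is spanned by $\Sy(E^i)$, $\omega_z\cdot E^i$ and $\omega_z\cdot\omega_z$. Thus $\dim\Theta_{i+1}-\dim\Theta_i\leq(b-1)+1=b$.
\qed

\subsection{Proof of the upper bound}
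Fix $x\notin D$ and take $P=px$. Propositions \ref{theta} and \ref{cost}, together with \eqref{num1}, give
$$\dim R(V_{px}(-D))\leq\dim J(L(-D))-(a-n)+pb<\dim J(L(-D)).$$
Let $D'$ be a general effective divisor of degree $r+1$, and put $E=V_{px}(-D-D')$. Then $\dim E\geq p-1\geq m$. Applying Lemma \ref{count}(a) to the points of $D'$ in turn, we get
\begin{equation}\label{small}
\dim R(E)<\dim J(L(-D))-(r+1)(m-\delta).
\end{equation}

The divisor $D+D'$ is general of degree $g$. By Jacobi inversion,
$$M=L\bigl((p+1)x-D-D'\bigr)$$
is a general line bundle of degree $g-1+p$, and $h^0(M)=p$. The subspace $E\subset H^0(M)$ is defined by the vanishing of the residue at $x$, so it has codimension at most one. Hence $\dim R(H^0(M))\leq\dim R(E)+p$. On the other hand $\deg L(-D)=g-1+r$, so by \eqref{dimJ}
$$\dim J(M)=\dim J(L(-D))+(p-r)(m-\delta).$$
Combining these facts with \eqref{small}, we find
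$$\dim J(M)-\dim R(H^0(M))>(p+1)(m-\delta)-p>0.$$
This contradicts Proposition \ref{generic}, and proves the upper bound in Theorem \ref{general}.
\qed

\section{The tetragonal locus}

The lower bound comes from a familiar mechanism: a pencil of low degree constrains the values of a gaussian map at the ramification points.

\begin{PROP}\label{tetra}
Let $g\geq7$ and $k\geq2$. Let $\pi:C\to\proj^1$ be a simply branched cover of degree $4$, and let $A\in\Pic^0(C)$. Then $\gamma^k_{K_C\otimes A}$ has corank at least $11$.
\end{PROP}

\proof
Let $\Sigma$ be the ramification divisor, of degree $2g+6$. Let $Y\subset C\times C$ be the closure of the set of pairs $x\neq x'$ with $\pi(x)=\pi(x')$. The monodromy group is the full symmetric group, so $Y$ is irreducible. It is smooth, has degree $3$ over each factor, and meets $\Delta$ transversally at the points $(x,x)$ with $x\in\Sigma$. Let $Y'$ be the quotient of $Y$ by the exchange of factors $\iota$. It is a cover of $\proj^1$ of degree $6$ with two simple ramification points over each branch value of $\pi$. So it has genus $2g+1$.

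Put $L=K_C\otimes A$. The involution $(-1)^k\iota$ of $L\boxtimes L(-k\Delta)|_Y$ acts trivially on the fibres at the fixed points. This bundle therefore descends to a line bundle $L'$ on $Y'$, of degree
$$6(g-1)-k(g+3)\leq4g-12.$$
By Clifford's theorem $h^0(L')\leq2g-5$.

The image of $\gamma^k_L$ consists of the sections $\gamma^k_L(Q)$, where $Q\in\Sy(H^0(L))$ vanishes to order $k$ on $\Delta$. The values of $\gamma^k_L(Q)$ on $\Sigma$ are determined by $Q|_Y\in H^0(L')$, so they span a space of dimension at most $2g-5$. But $\Sigma$ imposes $2g+6$ independent conditions on $H^0(L^{\otimes2}\otimes K_C^{\otimes k})$, since $(k+2)(2g-2)-(2g+6)>2g-2$.
\qed

For $g\geq7$ these curves depend on $2g+3$ moduli. This completes the proof of Theorem \ref{general}, and hence of Theorem \ref{main}.

\begin{REM}\label{open}
{\rm We expect that $\dim\DD_g=2g+3$ for all large $g$, but we have not proved it. The method of Section 5 needs many quadrics which are singular at $n$ general points of the curve, where $n$ is the codimension of $Z$. These are not available when $n$ is within a constant of $g$.}
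\end{REM}

\end{document}
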